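\documentclass[10pt]{amsart}
\usepackage{amssymb, mathrsfs}

\title[Galois and affine correspondences]{The action of Galois on affine correspondences, without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\paths}{\check{\mathscr{P}}_{C,\alpha}}
\newcommand{\MOD}[1]{~(\textup{mod}~#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Consider a polynomial correspondence $g(y)=f(x)$ with good reduction at a discrete valuation, where $\deg(f)>\deg(g)$ and the two degrees are coprime. Using a $p$-adic uniformization, Ingram proved that the backward paths from a non-integral point fall into finitely many Galois orbits, provided that the degrees are prime to the residue characteristic. We prove this by computing the valuation of one product, which also removes the proviso and gives a sharp bound on the number of orbits. Reducing ratios of preimages to the residue field then yields Ingram's finer theorem on $d$-adic subgroups, together with the exact image of inertia.
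\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages of a point under a polynomial over a number field form a tree, and the action of Galois on this tree is the arboreal representation studied by Boston and Jones~\cite{bostonjones}. A basic question is whether the infinite paths in the tree make up only finitely many orbits; see Jones and Levy~\cite{joneslevy}. Ingram answered this affirmatively in the presence of a suitable prime, first for polynomials~\cite{blms} and then for correspondences~\cite{ingram}. Our aim is to give short proofs of the two Galois-theoretic theorems of~\cite{ingram}.

Throughout, $K$ is a field of characteristic zero and $v$ is a valuation on $K$ with $v(K^*)=\ZZ$. We do not assume that $K$ is complete, so it may be a number field. Given non-constant $f,g\in K[z]$, of degrees $d$ and $e$ respectively, the \emph{correspondence}
\[C:g(y)=f(x)\]
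defines a directed graph on $\Kbar$, in which $x\to y$ means $g(y)=f(x)$. One calls $C$ \emph{polarized} if $d>e$, and says that $C$ has \emph{good reduction} if $f$ and $g$ have integral coefficients and unit leading coefficients. A \emph{backward path} from $\alpha\in K$ is a sequence $(x_n)_{n\geq 0}$ in $\Kbar$ with $x_0=\alpha$ and $f(x_{n+1})=g(x_n)$. We write $\paths$ for the set of these paths, and $P_{C,\alpha}$ for the subgraph which they trace out. The group $\Gal(\Kbar/K)$ acts on both.

\begin{theorem}\label{th:main}
Let $C$ be a polarized correspondence over $K$, and let $\alpha\in K$. Suppose that
\begin{enumerate}
\item $C$ has good reduction;
\item $\gcd(d,e)=1$; and
\item $v(\alpha)=-m<0$.
\end{enumerate}
Let $N$ be the largest divisor of $m$ all of whose prime factors divide $d$. Then $\Gal(\Kbar/K)$ has at most $N$ orbits on $\paths$. In particular the action is nearly transitive, meaning that the number of orbits is finite.
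\end{theorem}

Near transitivity is \cite[Theorem~1]{ingram}, where it is assumed in addition that $d$ and $e$ are units.

For the second theorem, let $T$ be the rooted tree whose $n$th level is $\ZZ/d^n\ZZ$, with an edge from each class modulo $d^{n+1}$ to its reduction modulo $d^n$. The group $\ZZ_d=\varprojlim\ZZ/d^n\ZZ$ acts on $T$ by translation. As in~\cite{ingram}, a \emph{$d$-adic subgroup} of $\Aut(P_{C,\alpha})$ is the image of $\ZZ_d$ under some identification of $P_{C,\alpha}$ with $T$.

Fix an extension of $v$ to $\Kbar$, with (algebraically closed) residue field $k$. The \emph{inertia group} $I\subseteq\Gal(\Kbar/K)$ consists of the automorphisms which preserve $v$ and act trivially on $k$.

\begin{theorem}\label{th:second}
In the situation of Theorem~\ref{th:main}, suppose also that $v(d)=0$. Then $P_{C,\alpha}\cong T$, and there is a $d$-adic subgroup $H\subseteq\Aut(P_{C,\alpha})$ such that the image of $I$ is the subgroup $NH$, of index $N$ in $H$. In particular, if $G$ is the image of $\Gal(\Kbar/K)$ in $\Aut(P_{C,\alpha})$, then $G\cap H$ has finite index in $H$.
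\end{theorem}

The last assertion is \cite[Theorem~2]{ingram}. The hypothesis there that $d$ and $e$ are ``units in $K$'' is to be read as $v(d)=v(e)=0$, which is how it is used in the proof. Remark~\ref{rem:wild} shows that the assertion is false if $d$ is merely required to be non-zero in $K$. We need no condition on $v(e)$. Note also that Theorem~\ref{th:second} makes the bound in Theorem~\ref{th:main} sharp, since it is attained over the fixed field of $I$.

The proof in~\cite{ingram} constructs a B\"{o}ttcher coordinate on a scheme of paths, as a power series in infinitely many variables. This series is inverted and shown to converge, which replaces $C$ by $y^e=x^d$; a further isomorphism reduces to $e=1$, where Kummer theory applies. Theorem~\ref{th:main} is then deduced from the statement about $d$-adic subgroups. We know of no other proof for correspondences, and the recent treatment of superattracting rational maps by Ferraguti, Ingram, and Pagano~\cite{fip} also goes through B\"{o}ttcher coordinates.

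We argue in the opposite order, and use no series. All $n$th preimages of $\alpha$ have valuation $-m(e/d)^n$, while a product over a Galois orbit has valuation in $\ZZ$. This forces every orbit to be large, which is Theorem~\ref{th:main}. Next, the ratio of two $n$th preimages reduces to a $d^n$th root of unity in $k$. These roots of unity label the tree, inertia acts on the labels by translation, and Theorem~\ref{th:main} bounds the index. We do not recover the uniformization itself, which is of independent interest.

The ingredients have clear precedents. Ingram suggested in~\cite{ingram} that Theorem~\ref{th:main} might follow from an Eisenstein condition like that of~\cite{joneslevy}, and the comparison with $y^e=x^d$ is his idea; we make that comparison only over $k$. Bounding degrees by the denominators of valuations is the principle behind the criterion of Dumas~\cite{dumas}. It is applied to iterates of $z^d+c$ by Hamblen, Jones, and Madhu~\cite{hjm}, and, after uniformizing, to polynomials in~\cite{blms}. The passage from finite to infinite paths appears, for rational functions, in \cite[\S 2]{joneslevy}. Finally, our description of inertia is a form of the classical tame character \cite[Ch.~IV, \S 2]{serre}, and parallels the fact that inertia at infinity acts as an odometer in the iterated monodromy group of a polynomial (see, e.g., \cite[\S 3.10]{pink}).

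Section~\ref{sec:orbits} contains the whole proof of Theorem~\ref{th:main}. The labelling is constructed in Section~\ref{sec:labels}, and Section~\ref{sec:inertia} uses it to prove Theorem~\ref{th:second}.

\section{The size of an orbit}\label{sec:orbits}

Assume the hypotheses of Theorem~\ref{th:main}. Let $V_0=\{\alpha\}$, and let $V_{n+1}$ be the set of $x\in\Kbar$ with $f(x)\in g(V_n)$. Each $V_n$ is stable under $\Gal(\Kbar/K)$.

\begin{lemma}\label{lem:val}
Every $x\in V_n$ has $v(x)=-m(e/d)^n$.
\end{lemma}

\begin{proof}
Suppose that $f(x)=g(y)$ with $v(y)<0$. By good reduction, $v(g(y))=ev(y)<0$. So $f(x)$ is not integral, and neither is $x$. Hence $dv(x)=v(f(x))=ev(y)$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are at most $d^n$ finite backward paths $(x_0,\dots,x_n)$ from $\alpha$. Let $O$ be a Galois orbit of such paths. The product of the endpoints $x_n$, taken over the paths in $O$, is fixed by Galois and so lies in $K^*$. By Lemma~\ref{lem:val}, its valuation is
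\[-\frac{m e^n|O|}{d^n}\in\ZZ.\]
Since $\gcd(d,e)=1$, we obtain $d^n\mid m|O|$, and so $|O|\geq d^n/\gcd(m,d^n)\geq d^n/N$. Thus the paths of length $n$ form at most $N$ orbits.

If two infinite paths have conjugate truncations of every length, then they are conjugate. Indeed, the automorphisms carrying one truncation to the other form a decreasing sequence of non-empty closed sets in the compact group $\Gal(\Kbar/K)$. So $N+1$ pairwise non-conjugate infinite paths would have pairwise non-conjugate truncations of some length $n$, which we have just ruled out.
\end{proof}

\section{Labelling over the residue field}\label{sec:labels}

From now on assume that $v(d)=0$. A bar over an integral element of $\Kbar$ denotes its image in $k$, and congruences between integral elements or polynomials are modulo the maximal ideal. If $v(t)<0$, then the leading terms of $f(t)$ and $g(t)$ dominate the others, and so
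\begin{equation}\label{eq:lead}
\frac{f(tX)}{f(t)}\equiv X^d\qquad\text{and}\qquad \frac{g(tX)}{g(t)}\equiv X^e,
\end{equation}
the left-hand sides being polynomials in $X$ with integral coefficients.

Choose primitive $d^n$th roots of unity $\omega_n\in k$ with $\omega_{n+1}^d=\omega_n$, and set $\eta_n=\omega_n^{e^n}$. As $\gcd(d,e)=1$, the element $\eta_n$ is again a primitive $d^n$th root of unity, and
\[\eta_{n+1}^d=\eta_n^e.\]
Fix one backward path $(\alpha_n)_{n\geq 0}$ from $\alpha$. By Lemma~\ref{lem:val}, the ratio $x/\alpha_n$ is a unit for every $x\in V_n$.

\begin{lemma}\label{lem:label}
For each $n$, the equation $\overline{x/\alpha_n}=\eta_n^{\ell(x)}$ defines a bijection $\ell:V_n\to\ZZ/d^n\ZZ$. Together, these bijections give an isomorphism $P_{C,\alpha}\cong T$.
\end{lemma}

\begin{proof}
The first claim is trivial for $n=0$. Assume it for $n$, and let $y\in V_n$ have label $j$. Since $f(\alpha_{n+1})=g(\alpha_n)$, the solutions of $f(x)=g(y)$ are the elements $x=\alpha_{n+1}r$, where $r$ is a root of
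\[F(X)=\frac{f(\alpha_{n+1}X)}{f(\alpha_{n+1})}-\frac{g(y)}{g(\alpha_n)}.\]
By~\eqref{eq:lead}, $F$ has integral coefficients and reduces to
\[X^d-\eta_n^{ej}=X^d-\eta_{n+1}^{dj}=\prod_{\substack{i\in\ZZ/d^{n+1}\ZZ\\ i\equiv j\MOD{d^n}}}\left(X-\eta_{n+1}^i\right).\]
The leading coefficient of $F$ is a unit, so the roots of $F$ are integral and reduce to the $d$ distinct roots displayed. In other words, $\ell$ maps the vertices $x$ with $x\to y$ bijectively onto the lifts of $j$ to $\ZZ/d^{n+1}\ZZ$. As $y$ runs over $V_n$, its label $j$ runs once over $\ZZ/d^n\ZZ$. Hence $\ell$ is a bijection on $V_{n+1}$, and for $x\in V_{n+1}$ and $y\in V_n$ we have $x\to y$ exactly when $\ell(x)\equiv\ell(y)\MOD{d^n}$.

Finally, the sets $V_n$ are disjoint by Lemma~\ref{lem:val}, and every edge ending in $V_n$ starts in $V_{n+1}$. So $\ell$ is an isomorphism of graphs.
\end{proof}

\section{The action of inertia}\label{sec:inertia}

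We use one textbook fact: the subgroup $I$ is closed, and its fixed field $K'$ satisfies $v({K'}^*)=v(K^*)=\ZZ$. See \cite[Ch.~II, (9.8) and (9.11)]{neukirch}.

\begin{proof}[Proof of Theorem~\ref{th:second}]
Identify $P_{C,\alpha}$ with $T$ by Lemma~\ref{lem:label}, and let $H=\ZZ_d$ be the group of translations. The set $\paths$ is then identified with $H$ itself. For $\sigma\in I$ and $x\in V_n$ we have
\[\frac{\sigma(x)}{\alpha_n}=\sigma\left(\frac{x}{\alpha_n}\right)\frac{\sigma(\alpha_n)}{\alpha_n}\equiv\frac{x}{\alpha_n}\cdot\frac{\sigma(\alpha_n)}{\alpha_n}.\]
That is, $\ell(\sigma(x))=\ell(x)+h_n$, where $h_n=\ell(\sigma(\alpha_n))$. Since $(\sigma(\alpha_n))_{n\geq 0}$ is a backward path, the sequence $h=(h_n)_{n\geq 0}$ lies in $H$, and $\sigma$ acts as translation by $h$. So the image $J$ of $I$ is a subgroup of $H$, and the $I$-orbits on $\paths$ are the cosets of $J$. Theorem~\ref{th:main}, applied over $K'$, gives $[H:J]\leq N$. As $J\subseteq G\cap H$, this already proves the last assertion of the theorem.

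To find $J$ exactly, take $\pi\in K$ with $v(\pi)=1$, and let $n$ be any integer large enough that $N\mid d^n$. By Lemma~\ref{lem:val}, the element $u=\alpha_n^{d^n/N}\pi^{me^n/N}$ is a unit. For $\sigma\in I$ we therefore have
\[1=\overline{\sigma(u)/u}=\eta_n^{h_nd^n/N},\]
and so $N\mid h_n$. Thus $J\subseteq NH$. Since $[H:NH]=N$ and $[H:J]\leq N$, we conclude that $J=NH$.
\end{proof}

\begin{remark}\label{rem:wild}
The condition $v(d)=0$ cannot be dropped from Theorem~\ref{th:second}, even for its last assertion. Let $K$ be the maximal unramified extension of $\QQ_2$, so that $I=\Gal(\Kbar/K)$, and take $f(x)=x^2+x$, $g(y)=y$, and $\alpha=1/2$. (The map $f$ is conjugate to $z^2+1/4$, and so belongs to the boundary case studied in much greater detail by Anderson, Hamblen, Poonen, and Walton~\cite{ahpw}.)

We claim that distinct elements of $V_n$ differ by a unit, which is vacuous for $n=0$. For distinct $x,y\in V_n$ with $n\geq 1$, the element $w=1+2y$ is a unit by Lemma~\ref{lem:val}, and
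\[(x-y)\bigl((x-y)+w\bigr)=f(x)-f(y)\]
is zero or a unit by induction. In either case $x-y$ is a unit, as claimed. Now let $\sigma\in I$ and $x\in V_n$. Then $\delta=\sigma(x)-x$ is integral, and
\[\sigma^2(x)-x=\sigma(\delta)+\delta\equiv 2\delta\equiv 0,\]
so the claim forces $\sigma^2(x)=x$. Every element of $G$ therefore has order at most $2$. A $2$-adic subgroup is infinite and torsion-free, so it meets $G$ trivially, in a subgroup of infinite index. Theorem~\ref{th:main} still applies to this example, and shows that $G$ is transitive on $\paths$.
\end{remark}

\end{document}
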